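# Unbiased simulation of invariant measures at cost $\varepsilon^{-2}$, without confluence or ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagès and Panloup compute integrals against the invariant law of a diffusion at rate $n^{R/(2R+1)}$ under weak confluence, and at cost $\varepsilon^{-2}\log(1/\varepsilon)$ under strong confluence. We construct an unbiased estimator with finite variance and finite expected cost, which gives rate $\sqrt n$ and cost $O(\varepsilon^{-2})$. The noise may be multiplicative, non-commutative and degenerate. Contraction is required only in directions that the noise cannot reach, so the result covers both strongly confluent diffusions and non-contractive Hörmander diffusions.

## 1. Results

Consider the equation
$$dX_t=b(X_t)\,dt+\sum_{j=1}^q\sigma_j(X_t)\,dW^j_t\qquad\text{in }\mathbb R^d,$$
with generator $\mathcal L$ and invariant law $\nu$. We want to compute $\nu(f)$ with root mean square error $\varepsilon$. No density of $\nu$ is assumed known, so Metropolis corrections are unavailable.

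### 1.1 Previous results

Pagès and Panloup [PP] assume the Lyapunov condition (S) below, and a condition (P) stating that Poisson equations have smooth solutions. Under weak confluence, their Theorem 1 gives a central limit theorem at rate $n^{R/(2R+1)}$ for each fixed $R$. Their Theorem 3 gives cost $O(\varepsilon^{-2}\log(1/\varepsilon))$. It needs growth conditions on the full bias expansion, and strong confluence in the norm of some positive definite matrix $S$:
$$\langle b(x)-b(y),x-y\rangle_S+\tfrac12\sum_j|\sigma_j(x)-\sigma_j(y)|_S^2\le-c|x-y|_S^2.\tag{C$_s$}$$

The best later results I know are the following.

- **Contractive equations.** Cost $O(\varepsilon^{-2})$ is known for additive noise [GMSVZ, EP]. It is attained without bias for kinetic Langevin dynamics with strongly convex potential [CLPW]. For multiplicative noise under (C$_s$), the bound in [EP] is $\varepsilon^{-2}|\log\varepsilon|^3$.
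- **Non-contractive equations with $\sigma=I$.** Fang and Giles [FG] obtain $\varepsilon^{-2}|\log\varepsilon|^2$. Hoel and Ragunathan [HR] improve this to $\varepsilon^{-2}|\log\varepsilon|^{3/2}(\log|\log\varepsilon|)^{1/2}$ for Lipschitz $f$.
- **Kinetic Langevin dynamics with constant noise.** The unbiased estimator of [RCJ] has finite variance. Its cost is finite either in expectation or with high probability.
- **Uniformly elliptic equations with $C^1_b$ coefficients.** Blanchet, Jin and Liu [BJL] sample skeletons exactly, at expected cost linear in the horizon. Given fast enough mixing, time averages then cost $O(\varepsilon^{-2})$. Their method does not cover degenerate noise.

### 1.2 The new theorem

We make four assumptions.

**(R)** The coefficients $b\in C^2$ and $\sigma\in C^3$ are globally Lipschitz, and their derivatives up to these orders have polynomial growth.

**(S)** There is a $C^2$ function $V\ge1$ with bounded Hessian, and there are constants $a_0,c,\alpha,C>0$, such that
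$$V(x)\ge c|x|^{a_0},\qquad |\nabla V|^2+|b|^2\le CV,\qquad |\sigma|^2=o(V)\text{ at infinity},\qquad \nabla V\cdot b\le C-\alpha V.$$

**(E)** From every starting point, $X_t$ converges in law to $\nu$. No rate is assumed.

For the fourth, start $X$ at $x$ and let $J_{s,t}$ be the flow of the linearised equation. For $T>0$ and $u\in H=L^2([0,T];\mathbb R^q)$, set
$$J=J_{0,T},\qquad Au=\int_0^TJ_{s,T}\,\sigma(X_s)u_s\,ds,\qquad \mathcal M=AA^*.$$
Thus $\mathcal M$ is the Malliavin matrix.

**(M)** There are $T>0$ and $\lambda_0\in[0,1)$ such that, for all $x,v\in\mathbb R^d$,
$$\mathbb E\,\operatorname{dist}(Jv,\operatorname{Ran}\mathcal M)^2\le\lambda_0|v|^2.$$

We charge one unit for an elementary real operation, for a Gaussian or uniform draw, and for an evaluation of $f$, $V$, $b$, $\sigma$ or a derivative in (R). For fixed $d,q$, an Euler step costs $O(1)$. Write
$$\langle x\rangle=(1+|x|^2)^{1/2},\qquad \|f\|_{k,r}=\sup_x\langle x\rangle^{-r}\sum_{i\le k}|D^if(x)|,\qquad m_{jk}=D\sigma_j\,\sigma_k.$$

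**Theorem 1.** Assume (R), (S), (E) and (M). There is an algorithm with finite expected cost whose output is a random, finitely supported signed measure $\hat\nu$ such that, for every $r\ge0$ and every $f\in C^2$ with $\|f\|_{2,r}<\infty$,
$$\mathbb E\,\hat\nu(f)=\nu(f),\qquad \mathbb E\,\hat\nu(f)^2\le C_r\|f\|_{2,r}^2.$$
If the noise is commutative ($m_{jk}=m_{kj}$, for instance additive noise), the same holds for locally Lipschitz $f$, with $\|f\|_{1,r}$ in place of $\|f\|_{2,r}$.

**Corollary 2.** Under the same assumptions:

1. Mean squared error $\varepsilon^2$ is achieved at expected cost $O(\varepsilon^{-2})$.
2. Let $\bar c$ be the expected cost of one copy of $\hat\nu(f)$. Let $\bar\nu_n(f)$ be the average of the independent copies completed within budget $n$. Then
$$\sqrt n\,\big(\bar\nu_n(f)-\nu(f)\big)\Rightarrow\mathcal N\big(0,\ \bar c\operatorname{Var}\hat\nu(f)\big).$$
3. On the unit ball of $C_b^2$, no cost exponent smaller than $2$ is achievable in all dimensions.

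Condition (M) holds in each of the following cases.

- **Strong confluence.** Letting $y\to x$ in (C$_s$) and applying Itô's formula gives $\mathbb E|Jv|_S^2\le e^{-2cT}|v|_S^2$. So (M) holds for large $T$. Condition (E) follows by synchronous coupling.
- **Ellipticity or hypoellipticity.** Suppose $\sigma$ has rank $d$ everywhere, or the coefficients are smooth and satisfy the parabolic Hörmander condition everywhere. Then $\mathcal M$ is almost surely invertible ([Nu, §2.3], applied locally at the starting point). So (M) holds with $\lambda_0=0$, whatever the Lyapunov exponents.
- **Intermediate cases.** Suppose some bounded measurable matrix field $K$ satisfies
$$\langle(Db-\sigma K)v,v\rangle_S+\tfrac12\sum_j|D\sigma_jv|_S^2\le-c|v|_S^2.$$
Let $Q$ solve the linearised equation with the extra drift $-\sigma KQ$ and $Q_0=v$. Then $Q_T-Jv\in\operatorname{Ran}A=\operatorname{Ran}\mathcal M$ and $\mathbb E|Q_T|_S^2\le e^{-2cT}|v|_S^2$.

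For coefficients satisfying (R), Theorem 1 therefore removes from [PP, Theorem 3] the logarithm, the bias, condition (P) and the conditions on the bias expansion. It also weakens (C$_s$) to (E) and (M). It removes all logarithms from the bound of [HR] for Lipschitz $f$. To my knowledge, it is the first $O(\varepsilon^{-2})$ Monte Carlo bound for general strongly confluent diffusions, and the first for general Hörmander diffusions.

Theorem 1 does not contain every equation allowed in [PP], since weak confluence is not shown to imply (M) and we assume global Lipschitz bounds. The remaining cases are covered by a simpler observation, which uses the infinite smoothness assumed there.

**Proposition 3.** Assume (S), and let $\nu$ be an invariant law. Suppose $f-\nu(f)=-\mathcal Lg$, where $b,\sigma,g$ are smooth with all derivatives of polynomial growth, as in the proofs of [PP]. Then, for every $s>0$, one can compute $\nu(f)$ with error $O(n^{-s})$ at cost $n$. No confluence is needed.

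Proposition 3 uses a grid, and a number of derivatives that grows with $d$. Theorem 1 uses the same few derivatives in every dimension.

**Limitations.** Unlike [PP], our algorithm evaluates derivatives of the coefficients. Its tuning parameters depend on the equation, but not on $f$ or $\varepsilon$. We prove that suitable values exist and do not track how the constants depend on $d$.

**Method and credits.** The difference between the invariant laws of two successive schemes is expressed through a second difference of a Poisson solution. We estimate this second difference with variance $O(h^{1+\theta})$, at cost about $1/h$. The construction combines:

- the antithetic scheme of [GS];
- the regularised Malliavin control of [HM];
- a change of measure in the spirit of [FG];
- the weak Harris argument of [HMS];
- randomised telescoping [McL, RG, GR], applied to Poisson solutions as in [DJLV].

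**Conventions.** We write $\mathsf p(x)$ and $\mathsf p(y,z)$ for bounds of the form $C(1+|x|)^C$ and $C(1+|y|+|z|)^C$. These bounds and the constants $c,C$ may change from line to line. They may depend on the exponent $p\ge2$ of an $L^p$ norm and on parameters already fixed. They never depend on the step $h$ or on a time index.

## 2. The scheme

Choose an integer $r_0\ge1$ with $|m_{jk}|+|Dm_{jk}|\le C\langle x\rangle^{r_0}$, and set $m^h_{jk}=m_{jk}/(1+h\langle x\rangle^{2r_0})$. For $h\le1$,
$$|m^h|\le C|\sigma|,\qquad |Dm^h|\le Ch^{-1/2},\qquad |Dm^h|+|D^2m^h|\le\mathsf p,\qquad |m^h-m|\le h\,\mathsf p.$$
We use the Milstein step without Lévy areas:
$$\phi_h(x,w)=x+hb(x)+\sum_j\sigma_j(x)w^j+\tfrac12\sum_{j,k}m^h_{jk}(x)(w^jw^k-h\delta_{jk}).$$
Put $t_k=kh$, $\bar X_0=x$ and $\bar X_{k+1}=\phi_h(\bar X_k,\Delta W_k)$, where $\Delta W_k=W_{t_{k+1}}-W_{t_k}$.

**Lemma 1.** There is $\bar h\in(0,1]$ such that, for all $h\le\bar h$, $r\ge1$ and $k\ge0$,
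$$\mathbb EV^r(\bar X_k)\le e^{-\alpha rkh/2}V^r(x)+C_r.$$

*Proof.* Let $y=x+hb(x)$. By (S) and Taylor's formula, $V(y)\le e^{-3\alpha h/4}V(x)+Ch$ for $h\le\bar h$, with $\bar h$ small enough.

The variable $\xi=\bar X_1-y$ is centred, and $\|\xi\|_p\le C\sqrt h\,|\sigma(x)|$. Also, $\sqrt V$ is Lipschitz and $|D^2V^r|\le C_rV^{r-1}$. A second Taylor expansion gives
$$\mathbb EV^r(y+\xi)\le e^{-3\alpha rh/4}V^r(x)+C_rh\,(1+|\sigma(x)|^2)V^{r-1}(x).$$
Since $1+|\sigma|^2=o(V)$, this is at most $e^{-\alpha rh/2}V^r(x)+C_r'h$. Now iterate. ∎

From now on all steps have the form $h=T2^{-j}\le\bar h$. Let $\Phi_h(x,W)=\bar X_{T/h}$, and let $P_h$ be the corresponding Markov kernel. For $u\in H$, write $W+u$ for the path $W+\int_0^\cdot u_s\,ds$. Let $J_h$ and $A_h:H\to\mathbb R^d$ be the derivatives of $\Phi_h(x,W+u)$ in $x$ and in $u$, at $u=0$.

We shall use one Gronwall estimate repeatedly. Say that an $\mathcal F_{t_{k+1}}$-measurable variable $\xi$ has *size $s$* if
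$$\|\xi\|_p\le C\sqrt h\,s\qquad\text{and}\qquad\|\mathbb E[\xi\mid\mathcal F_{t_k}]\|_p\le Chs.$$
Suppose $(e_k)$ is adapted and $e_{k+1}-e_k$ has size $\|e_k\|_p+s$ for $k_0\le k<T/h$. Then
$$\max_{k_0\le k\le T/h}\|e_k\|_p\le C(\|e_{k_0}\|_p+s).\tag{1}$$
Indeed, the Burkholder and Minkowski inequalities give $\|e_n\|_p^2\le C\|e_{k_0}\|_p^2+Ch\sum_{k_0\le k<n}(\|e_k\|_p^2+s^2)$, and the discrete Gronwall lemma applies.

Write $\phi_h(x,w)=x+\sum_aF_a(x)\zeta_a(w)$, where the pairs $(F_a,\zeta_a)$ are
$$(b,\ h),\qquad(\sigma_j,\ w^j),\qquad\Big(\sqrt h\,m^h_{jk},\ \frac{w^jw^k-h\delta_{jk}}{2\sqrt h}\Big).$$
Then $|DF_a|\le C$ and $|D^2F_a|\le\mathsf p$. If $\xi$ is $\mathcal F_{t_k}$-measurable, $\xi\,\zeta_a(\Delta W_k)$ has size $\|\xi\|_p$.

**Lemma 2.**

(a) We have $\|J_h\|_p+\|J\|_p\le C$. Let $H_*\subset H$ be a fixed finite-dimensional space of bounded functions. Then the first and second derivatives of $\Phi_h(x,W+u)$ in $(x,u)\in\mathbb R^d\times H_*$, taken at $u=0$, have $L^p$ norm at most $\mathsf p(x)$.

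(b) We have $\|\Phi_h-X_T\|_p+\|J_h-J\|_p+\|A_h-A\|_p\le\sqrt h\,\mathsf p(x)$. The same holds on any fixed horizon.

(c) Let $W^{\rm a}$ be obtained from $W$ by exchanging the two half-increments in each interval $[t_k,t_{k+1}]$. Define the *antithetic triple from $x$* by
$$Y^1=\Phi_{h/2}(x,W),\qquad Y^2=\Phi_{h/2}(x,W^{\rm a}),\qquad Z=\Phi_h(x,W).$$
Then
$$\|Y^i-Z\|_p\le\sqrt h\,\mathsf p(x),\qquad\|Y^1+Y^2-2Z\|_p\le h\,\mathsf p(x).$$
For commutative noise, $\|Y^i-Z\|_p\le h\,\mathsf p(x)$.

*Proof.* Polynomial factors are handled throughout by Lemma 1 and Hölder's inequality.

(a) The bound on $J$ holds because $Db$ and $D\sigma$ are bounded. Let $\partial,\partial'$ be partial derivatives in $(x,u)$. The variables $\partial\zeta_a$ and $\partial\partial'\zeta_a$ are $O(h)$ in $L^p$, and they vanish for derivatives in $x$. Differentiating the recursion gives
$$\partial\bar X_{k+1}-\partial\bar X_k=\sum_a\big(DF_a\,\partial\bar X_k\,\zeta_a+F_a\,\partial\zeta_a\big),$$
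$$\begin{aligned}\partial\partial'\bar X_{k+1}-\partial\partial'\bar X_k=\sum_a\Big(&\big[DF_a\,\partial\partial'\bar X_k+D^2F_a(\partial\bar X_k,\partial'\bar X_k)\big]\zeta_a\\&+DF_a\big[\partial\bar X_k\,\partial'\zeta_a+\partial'\bar X_k\,\partial\zeta_a\big]+F_a\,\partial\partial'\zeta_a\Big).\end{aligned}$$
Apply (1) with $s=0$ to $J_h$. Then apply it with $s=\mathsf p(x)$, first to the other first derivatives and then to the second derivatives.

(b) Since $\|X_t-X_{t_k}\|_p\le\sqrt h\,\mathsf p(x)$ on $[t_k,t_{k+1}]$, the local error $X_{t_{k+1}}-\phi_h(X_{t_k},\Delta W_k)$ has size $\sqrt h\,\mathsf p(x)$. By (1), $\|X_{t_k}-\bar X_k\|_p\le\sqrt h\,\mathsf p(x)$.

Let $Q$ solve the linearised equation, with all $L^p$ norms bounded by $\mathsf p(x)$, and let $\bar Q_{k+1}=\partial_x\phi_h(\bar X_k,\Delta W_k)\bar Q_k$. For $F\in\{b,\sigma_j\}$ and $t\in[t_k,t_{k+1}]$,
$$\|DF(X_t)Q_t-DF(\bar X_k)Q_{t_k}\|_p\le\sqrt h\,\mathsf p(x).$$
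The term containing $Dm^h$ is centred and has norm at most $h\,\mathsf p(x)$. Hence $Q_{t_{k+1}}-\partial_x\phi_h(\bar X_k,\Delta W_k)Q_{t_k}$ has size $\sqrt h\,\mathsf p(x)$, and (1) gives
$$\|Q_T-\bar Q_{T/h}\|_p\le C\|Q_{t_k}-\bar Q_k\|_p+\sqrt h\,\mathsf p(x).$$
The choice $Q_0=\bar Q_0=I$ bounds $J_h-J$. For $s\in[t_{k-1},t_k)$, the choice $Q_s=\sigma(X_s)$, $\bar Q_k=\partial_w\phi_h(\bar X_{k-1},\Delta W_{k-1})$ produces the integral kernels of $A$ and $A_h$ at $s$. In that case $\|Q_{t_k}-\bar Q_k\|_p\le\sqrt h\,\mathsf p(x)$. Integrating in $s$ bounds $A_h-A$.

(c) We follow [GS]. Let $w,w'$ be the two half-increments and let $x'=\phi_{h/2}(x,w)$. Direct expansion gives
$$\phi_{h/2}(x',w')=\phi_h(x,w+w')+\tfrac12\sum_{j,k}m_{jk}(x)(w'^jw^k-w^jw'^k)+\mathcal R.\tag{2}$$
Replacing $m^h$ and $m^{h/2}$ by $m$ contributes to $\mathcal R$ a centred term of norm at most $h^2\mathsf p(x)$. The rest of $\mathcal R$ is
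$$\tfrac h2\big(b(x')-b(x)\big)+\sum_j\Big(\sigma_j(x')-\sigma_j(x)-\sum_km_{jk}(x)w^k\Big)w'^j+\tfrac12\sum_{j,k}\big(m_{jk}(x')-m_{jk}(x)\big)\big(w'^jw'^k-\tfrac h2\delta_{jk}\big).$$
Each of these three terms has norm at most $h^{3/2}\mathsf p(x)$. The last two are centred, and the mean of the first is at most $h^2\mathsf p(x)$ by Taylor's formula. So $\mathcal R$ has size $h\,\mathsf p(x)$.

The antisymmetric term in (2) has size $\sqrt h\,\mathsf p(x)$, and it vanishes for commutative noise. Let $Y^i_k,Z_k$ denote the three schemes at time $t_k$. Applying (1) to $Y_k^i-Z_k$ gives both bounds on $Y^i-Z$, at every time $t_k$.

Now let $e_k=Y^1_k+Y^2_k-2Z_k$. The antisymmetric terms of $Y^1$ and $Y^2$ have opposite signs. Their sum therefore carries the factor $m(Y_k^1)-m(Y_k^2)$ and has size $h\,\mathsf p(x)$. By Taylor's formula,
$$\|F_a(Y_k^1)+F_a(Y_k^2)-2F_a(Z_k)\|_p\le C\|e_k\|_p+h\,\mathsf p(x).$$
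Apply (1) once more. ∎

## 3. Steering two nearby trajectories together

Fix a coarse step $h_*$, and let $H_*\subset H$ be the space of step functions on its grid. Write $W=\omega+\eta$, where $\eta\in H_*$ is the derivative of the piecewise linear interpolation of $W$. Then $\eta$ has the standard Gaussian law $\gamma$ on $H_*$ and is independent of the Brownian bridges $\omega$.

Take $\kappa>0$, and smooth compactly supported cutoffs $\chi:\mathbb R^d\to[0,1]$ and $\tilde\chi:H_*\to[0,1]$. Define the linear map $\psi(z,\eta):\mathbb R^d\to H_*$ by
$$\psi(z,\eta)=-\chi(z)\tilde\chi(\eta)\,A_{h_*}^*\big(\kappa I+A_{h_*}A_{h_*}^*\big)^{-1}J_{h_*},$$
where the coarse scheme starts at $z$. That scheme depends on $W$ only through $\eta$. The function $\psi$ is $C^1$ with compact support. Evaluating $\psi$ and $D_\eta\psi$ has a fixed cost.

For $v\in\mathbb R^d$, set
$$\Theta(\eta)=\eta+\psi(z,\eta)v,\qquad\rho=\det(D_\eta\Theta)\,\exp\big(\tfrac12|\eta|^2-\tfrac12|\Theta(\eta)|^2\big).$$
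For $|v|\le\delta_0$, with $\delta_0\le1$ small enough, $\Theta$ is a $C^1$ diffeomorphism and
$$\tfrac12\le\rho\le2,\qquad|\rho-1-\Lambda(z,\eta)\cdot v|\le C|v|^2,\tag{3}$$
for a bounded function $\Lambda$. A change of variables in $H_*$ gives, for every nonnegative or integrable functional $\Psi$,
$$\mathbb E\big[\rho\,\Psi(W+\psi(z,\eta)v)\big]=\mathbb E\,\Psi(W).\tag{4}$$

For $h\le h_*$ and $|v|\le\delta_0$, define the *steered step* from $(z+v,z)$ by
$$Y=\Phi_h\big(z+v,\ W+\psi(z,\eta)v\big),\qquad Z=\Phi_h(z,W).$$
Let $G=J_h+A_h\psi$, evaluated at $(z,W)$. This matrix does not depend on $v$.

**Lemma 3.** One can choose $h_*,\kappa,\chi,\tilde\chi,\delta_0$, a number $\lambda\in(0,1)$ and a weight $U=1+\beta V^{r_1}$ such that, for all $h\le h_*$, all $z$ and all $|v|\le\delta_0$:

(a) $\|Y-Z-Gv\|_p\le|v|^2\mathsf p(z)$, $\ \|G\|_p\le C$, and $\|Y-Z\|_p\le C|v|$;

(b) $\mathbb E\big[|Y-Z|^2U(Z)\big]\le\lambda|v|^2U(z)$.

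*Proof.* (a) This part holds for any choice of parameters for which (3) holds. Apply Taylor's formula to $t\mapsto\Phi_h(z+tv,W+t\psi v)$. Let $D^2\Phi_h$ be the Hessian in $(x,\eta)$. By (3) and (4), applied with $tv$ in place of $v$, and by Lemma 2(a),
$$\mathbb E|D^2\Phi_h(z+tv,W+t\psi v)|^p\le2\,\mathbb E|D^2\Phi_h(z+tv,W)|^p\le\mathsf p(z).$$
Since $\psi$ is bounded, the first bound follows. For $z$ in the compact set $\operatorname{supp}\chi$, the other two follow from it and Lemma 2(a). For other $z$ we have $\psi=0$, and they follow from $\|J_h\|_p\le C$.

(b) Put $\epsilon=(1-\lambda_0)/4$. Choose $B$ such that $\|J\|_4$ and $\|J_h\|_4$ are at most $B-1$, for all starting points and steps.

*The weight.* Choose $r_1\ge1$ with $B^2e^{-\alpha r_1T/2}\le1/4$. By Lemma 1,
$$\|V^{r_1}(Z)\|_2\le e^{-\alpha r_1T/2}V^{r_1}(z)+C'.$$
Choose $\beta>0$ with $\beta B^2C'\le\epsilon$. Take $\chi=1$ on the compact set $\mathcal K=\{\beta V^{r_1}\le4B^2\}$.

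*The regularisation.* By Lemma 2(b), $J$ and $A$ are $L^p$-continuous in $z$, being locally uniform limits of $J_h$ and $A_h$. Hence
$$(z,e)\mapsto\mathbb E\,|\kappa(\kappa I+\mathcal M)^{-1}Je|^2$$
is continuous on $\mathcal K\times\{|e|=1\}$. As $\kappa\downarrow0$, it decreases to $\mathbb E\operatorname{dist}(Je,\operatorname{Ran}\mathcal M)^2\le\lambda_0$. By compactness, we can fix $\kappa$ so that it is below $\lambda_0+\epsilon$ on this whole set.

*The remaining parameters.* Let $G^\circ=\big(I-\chi\tilde\chi\,\mathcal M(\kappa I+\mathcal M)^{-1}\big)J$. We always have $|G^\circ v|\le|Jv|$. When $\chi\tilde\chi=1$, we have $G^\circ=\kappa(\kappa I+\mathcal M)^{-1}J$. So for $z\in\mathcal K$,
$$\mathbb E|G^\circ v|^2\le\big(\lambda_0+\epsilon+B^2\,\mathbb P(\tilde\chi(\eta)\ne1)^{1/2}\big)|v|^2.$$
Lemma 2(b), the resolvent identity and Hölder's inequality give $\|G-G^\circ\|_4\le C_\kappa\sqrt{h_*}$ for $z\in\operatorname{supp}\chi$ and $h\le h_*$. The constant $C_\kappa$ does not depend on $h_*$ or $\tilde\chi$.

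Choose $h_*$ small, then $\tilde\chi=1$ on a large ball, then $\delta_0$ small. By (a), we obtain
$$\mathbb E|Y-Z|^2\le(\lambda_0+2\epsilon)|v|^2\quad\text{for }z\in\mathcal K,\qquad\|Y-Z\|_4\le B|v|\quad\text{for all }z.$$
Outside $\operatorname{supp}\chi$, the second bound comes directly from $\|J_h\|_4\le B-1$.

By Cauchy–Schwarz, for $v\neq0$,
$$\begin{aligned}\frac{\mathbb E[|Y-Z|^2U(Z)]}{|v|^2}&\le\lambda_0+2\epsilon+B^2\mathbf 1_{z\notin\mathcal K}+\beta B^2\big(e^{-\alpha r_1T/2}V^{r_1}(z)+C'\big)\\&\le\lambda_0+3\epsilon+\tfrac12\beta V^{r_1}(z).\end{aligned}$$
This proves (b) with $\lambda=\lambda_0+3\epsilon\in[3/4,1)$. ∎

## 4. A coupling, and an estimator of the Poisson solution

For $\delta\in(0,\delta_0]$, to be fixed below, put
$$\mathfrak d(y,z)=\min\big(1,\ |y-z|\sqrt{U(z)}/\delta\big).$$
Define the *coupled step* $(y,z)\mapsto(y',z')$ as follows.

If $\mathfrak d(y,z)=1$, move the two points independently under $P_h$. Otherwise $v=y-z$ satisfies $|v|<\delta$, and we proceed in three steps.

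1. Draw $W=\omega+\eta$ and set $z'=\Phi_h(z,W)$.
2. With probability $\min(1,\rho(\eta))$, set $\tilde\eta=\eta$. Otherwise draw independent samples $\tilde\eta\sim\gamma$ until one is accepted, accepting each with probability $(\rho(\tilde\eta)-1)^+$.
3. Set $y'=\Phi_h(y,\omega+\Theta(\tilde\eta))$.

Since $\mathbb E\rho=1$, we have $\mathbb E(1-\rho)^+=\mathbb E(\rho-1)^+$. Therefore $\tilde\eta$ has law $\rho\gamma$, and the expected number of extra draws is at most one. By (4), $\Theta(\tilde\eta)$ has law $\gamma$, and it is independent of $\omega$. So each coordinate moves exactly according to $P_h$. The expected cost of a coupled step is $O(1/h)$, uniformly in $(y,z)$.

**Lemma 4.** There are $\delta>0$ and $h_0\le h_*$ such that, for all $h\le h_0$, the coupled chain $(Y_k,Z_k)$ started at $(y,z)$ satisfies
$$\mathbb E\,\mathfrak d(Y_k,Z_k)\le Ce^{-ck}\sqrt{\mathfrak d(y,z)\,(V(y)+V(z))}.$$

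*Proof.* Write $\mathfrak d_k=\mathfrak d(Y_k,Z_k)$ and $\bar V_k=V(Y_k)+V(Z_k)$.

*Nearby points.* Suppose $\mathfrak d_0<1$. The coupled step equals the steered step, except with probability $\mathbb E(1-\rho)^+\le C|v|\le C\delta\,\mathfrak d_0$. By Lemma 3(b),
$$\mathbb E\mathfrak d_1\le(\sqrt\lambda+C\delta)\,\mathfrak d_0.$$
Fix $\delta$ so that $\lambda_1=\sqrt\lambda+C\delta<1$. Since $\mathfrak d\le1$ everywhere, $(\mathfrak d_k)$ is a supermartingale.

*Points in a compact set.* By Lemma 1, $\mathbb E\bar V_k\le a\bar V_0+C_0$ for all $k\ge1$, where $a=e^{-\alpha T/2}$. Put $a'=(1+a)/2$ and $R=C_0/(a'-a)$.

Let $X^y,\tilde X^z$ be independent solutions of the equation. By (E),
$$\mathbb E\big[1-\mathfrak d(X^y_{jT},\tilde X^z_{jT})\big]\longrightarrow\iint(1-\mathfrak d)\,d\nu\,d\nu>0\qquad(j\to\infty).$$
Each term is nonnegative and continuous in $(y,z)$. By compactness, there are $n_0$ and $c_0>0$ such that the sum of these terms over $j<n_0$ is at least $2c_0$ on $\{\bar V_0\le R\}$. By Lemma 2(b), the same sum for two independent $P_h$-chains is at least $c_0$ for all $h\le h_0$, if $h_0$ is small enough.

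The coupled chain moves as an independent pair until it enters $\{\mathfrak d<1\}$. It therefore enters this set before time $n_0$ with probability at least $c_0/n_0$. Together with the first step, this gives
$$\mathbb E\mathfrak d_{n_0}\le\lambda_2\mathfrak d_0\quad\text{when }\bar V_0\le R,\qquad\lambda_2=\max\big(\lambda_1,\ 1-(1-\lambda_1)c_0/n_0\big)<1.$$

*Conclusion.* Choose $\beta'>0$ with $\lambda_2(1+\beta'C_0)<1$, and let $\tilde{\mathfrak d}_k=\sqrt{\mathfrak d_k(1+\beta'\bar V_k)}$. By Cauchy–Schwarz,
$$\big(\mathbb E\tilde{\mathfrak d}_{n_0}\big)^2\le\tilde{\mathfrak d}_0^{\,2}\times\begin{cases}\lambda_2(1+\beta'C_0),&\bar V_0\le R,\\[2pt](1+\beta'a'R)/(1+\beta'R),&\bar V_0>R.\end{cases}$$
Both factors are less than one. Iterate this bound, and use $\mathbb E\mathfrak d_k\le\mathbb E\mathfrak d_{n_0\lfloor k/n_0\rfloor}\le\mathbb E\tilde{\mathfrak d}_{n_0\lfloor k/n_0\rfloor}$. ∎

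We have $|y-z|\le\mathfrak d(y,z)\,\mathsf p(y,z)$ and $\mathfrak d(y,z)\le\min(1,|y-z|\,\mathsf p(z))$. Lemmas 1 and 4 and Hölder's inequality therefore give
$$\mathbb E\big[|Y_k-Z_k|^2\,\mathsf p(Y_k,Z_k)\big]\le(\mathbb E\mathfrak d_k)^{1/2}\mathsf p(y,z)\le e^{-ck}|y-z|^{1/4}\mathsf p(y,z),\tag{5}$$
$$\mathbb E\big[|Y_k-Z_k|^{1/4}\,\mathsf p(Y_k,Z_k)\big]\le(\mathbb E\mathfrak d_k)^{1/4}\mathsf p(y,z)\le e^{-ck}\mathsf p(y,z).\tag{6}$$

From now on $h\le h_0$, and $f$ has norm at most one in the relevant norm of Theorem 1. Constants may depend on $r$.

Let $N$ be independent of the coupled chain, with $\mathbb P(N\ge k)=(k+1)^{-2}$. Define
$$\widehat D_h(y,z)=\sum_{k=0}^N(k+1)^2\big(f(Y_k)-f(Z_k)\big).$$
Its expected cost is $O(1/h)$.

**Lemma 5.**

(a) The limit $I_h=\lim_kP_h^kf(x)$ exists and does not depend on $x$. Moreover $I_h\to\nu(f)$ as $h\to0$.

(b) The function $g_h(x)=\sum_{k\ge0}\big(P_h^kf(x)-P_h^kf(0)\big)$ satisfies $|g_h|\le\mathsf p$, $g_h(0)=0$ and
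$$g_h=f-I_h+P_hg_h.\tag{7}$$

(c) We have $\mathbb E\widehat D_h(y,z)=g_h(y)-g_h(z)$ and $\mathbb E\widehat D_h(y,z)^2\le|y-z|^{1/4}\mathsf p(y,z)$.

*Proof.* By (5),
$$|P_h^kf(y)-P_h^kf(z)|\le\|f(Y_k)-f(Z_k)\|_2\le e^{-ck}|y-z|^{1/8}\mathsf p(y,z).$$
Integrating over $y\sim P_h(z,\cdot)$ gives $|P_h^{k+1}f(z)-P_h^kf(z)|\le e^{-ck}\mathsf p(z)$. These two bounds show that $I_h$ and $g_h$ are well defined and that $|g_h|\le\mathsf p$. Also, $P_hg_h-g_h=\sum_k(P_h^{k+1}f-P_h^kf)=I_h-f$.

Next, $|I_h-P_h^kf(0)|\le Ce^{-ck}$ uniformly in $h$. For fixed $k$, Lemma 2(b) gives $P_h^kf(0)\to\mathbb Ef(X^0_{kT})$ as $h\to0$. By Lemma 1 and Fatou's lemma, each moment of $X_{kT}^0$ is bounded in $k$. So (E) gives $\mathbb Ef(X^0_{kT})\to\nu(f)$, and hence $I_h\to\nu(f)$.

Finally, Minkowski's inequality gives $\|\widehat D_h\|_2\le\sum_k(k+1)\|f(Y_k)-f(Z_k)\|_2$. This proves the second moment bound and justifies taking expectations term by term. ∎

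## 5. Estimating a second difference

On an antithetic triple, Lemma 5(c) gives only a second moment of order $h^{1/8}$. We need an exponent greater than $1$, and the next construction provides it.

Start from a triple $(Y^1_0,Y^2_0,Z_0)$ and fix an integer $n\ge1$. Put $v_k^i=Y_k^i-Z_k$ and
$$\tau=n\wedge\inf\{k:\ |v^1_k|+|v^2_k|>\delta_0\}.$$
For $k<\tau$, perform the steered steps from $(Y_k^1,Z_k)$ and from $(Y_k^2,Z_k)$ using the same fresh Brownian path. The two steps share the endpoint $Z_{k+1}$, the matrix $G$ and the vector $\Lambda$. Call their weights $\rho^1_k$ and $\rho^2_k$. Define
$$\begin{aligned}\xi_k={}&f(Y_k^1)+f(Y_k^2)-2f(Z_k)+(\rho_k^1+\rho_k^2-2)\,\widehat D_h(Z_{k+1},0)\\&+\sum_{i=1}^2(\rho_k^i-1)\,\widehat D_h(Y^i_{k+1},Z_{k+1}),\end{aligned}$$
$$\widehat S_{h,n}=\sum_{k<\tau}\xi_k+\sum_{i=1}^2\widehat D_h(Y_\tau^i,Z_\tau).$$
Every call of $\widehat D_h$ uses fresh randomness. The expected cost is $O(n/h)$.

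**Lemma 6.** Suppose that, for every $p$, the initial triple satisfies
$$\|Z_0\|_p\le C,\qquad\|v_0^i\|_p\le C\sqrt h,\qquad\|v_0^1+v_0^2\|_p\le Ch.$$
Then, for some $\theta>0$,
$$\mathbb E\widehat S_{h,n}=\mathbb E\big[g_h(Y_0^1)+g_h(Y_0^2)-2g_h(Z_0)\big],\qquad\mathbb E\widehat S_{h,n}^2\le C\big(h^{1+\theta}+\lambda^{n/8}\big).$$
If moreover $\|v_0^i\|_p\le Ch$, these conclusions need only $\|f\|_{1,r}\le1$.

*Proof.* **Mean.** Let $S_k=g_h(Y_k^1)+g_h(Y_k^2)-2g_h(Z_k)$, and let $\mathcal G_k$ be the history of the triple up to time $k$. On $\{k<\tau\}$, (4) and (7) give
$$g_h(Y_k^i)=f(Y_k^i)-I_h+\mathbb E\big[\rho_k^i\,g_h(Y_{k+1}^i)\mid\mathcal G_k\big].$$
The same identity holds for $Z_k$ with weight $1$. Given the paths and weights, the $\widehat D_h$ terms of $\xi_k$ have total mean $\sum_i(\rho_k^i-1)g_h(Y^i_{k+1})$. Hence $S_k=\mathbb E[\xi_k+S_{k+1}\mid\mathcal G_k]$ on $\{k<\tau\}$. Summing up to the bounded stopping time $\tau$ gives the mean.

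**Bounds on the triple.** Continue $Z$ beyond $\tau$ as a $P_h$-chain, and set
$$s_k=(|v_k^1|+|v_k^2|)\mathbf 1_{k\le\tau},\qquad e_k=|v_k^1+v_k^2|\,\mathbf 1_{k\le\tau}.$$
Iterating Lemma 3(b) gives
$$\mathbb Es_k^2\le C\lambda^k\,\mathbb E[s_0^2U(Z_0)]\le C\lambda^kh.\tag{8}$$
Since $G$ is common to both steered steps, Lemma 3(a) gives
$$\|s_{k+1}\|_p\le C\|s_k\|_p,\qquad\|e_{k+1}\|_p\le C\|e_k\|_p+C\|s_k\|_{4p}^2.$$
Therefore
$$\|s_k\|_p\le C^{k+1}\sqrt h,\qquad\|e_k\|_p\le C^{k+1}h.\tag{9}$$
Each moment of $Z_k$ is bounded uniformly in $k$ and $h$, by Lemma 1. The same holds for $s_k$, because $s_{k-1}\le\delta_0$ on $\{1\le k\le\tau\}$.

**Two bounds on each term.** Write $\widehat S_{h,n}=\sum_{k=0}^n\Xi_k$, where
$$\Xi_k=\xi_k\mathbf 1_{k<\tau}+\mathbf 1_{k=\tau}\sum_i\widehat D_h(Y_k^i,Z_k).$$
We claim that, for $k<n$,
$$\mathbb E[\Xi_k^2\mid\text{paths and weights}]\le\Pi_k\min\Big\{1\wedge s_k^2,\ \ e_k^2+s_k^4+s_k^2s_{k+1}^{1/4}\Big\}.\tag{10}$$
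Here $\Pi_k$ is a fixed polynomial in $|Z_k|,|Z_{k+1}|,s_k,s_{k+1}$, so its moments are uniformly bounded.

On $\{k=\tau\}$ we have $s_k>\delta_0$, and (10) follows from Lemma 5(c). On $\{k<\tau\}$ we have $e_k\le s_k\le1$. Taylor's formula and (3) then give
$$|f(Y_k^1)+f(Y_k^2)-2f(Z_k)|\le\mathsf p(Z_k)\min(s_k,\ e_k+s_k^2),$$
$$|\rho_k^1+\rho_k^2-2|\le C(e_k+s_k^2),\qquad|\rho_k^i-1|\le Cs_k.$$
With Lemma 5(c), these prove (10).

Now apply Hölder's inequality. The first alternative in (10), together with (8), gives for every $\epsilon\in(0,1)$
$$\mathbb E\Xi_k^2\le C_\epsilon(\mathbb Es_k^2)^{1-\epsilon}\le C_\epsilon(\lambda^kh)^{1-\epsilon}.\tag{11}$$
The second alternative, together with (9), gives for some $C_1\ge2$
$$\mathbb E\Xi_k^2\le C_1^{k+1}h^{9/8}.\tag{12}$$

**Summation.** Let $t=1/(16\log C_1)$ and $k_0=\lfloor t\log(1/h)\rfloor$. Use (12) for $k\le k_0$ and (11) for $k>k_0$. This gives
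$$\sum_{k<n}\|\Xi_k\|_2\le Ch^{17/32}+C_\epsilon\,h^{(1+t\log(1/\lambda))(1-\epsilon)/2}.$$
For small $\epsilon$, both exponents exceed $1/2$. For the last term, Lemma 5(c) and (8) give
$$\mathbb E\Xi_n^2\le C(\mathbb Es_n^2)^{1/8}\le C\lambda^{n/8}.$$
This proves the second moment bound.

If $\|v_0^i\|_p\le Ch$, then (8) holds with $h^2$ in place of $h$. The first inequality in (11), with $\epsilon=1/4$, then gives $\sum_{k<n}\|\Xi_k\|_2\le Ch^{3/4}$. This argument uses only the local Lipschitz bound on $f$. ∎

## 6. Proof of Theorem 1 and Corollary 2

Let $h_\ell=h_02^{-\ell}$, and abbreviate the subscript $h_\ell$ to $\ell$. Put
$$\Delta_0=f(0)+\widehat D_0\big(\Phi_0(0,W),\,0\big).$$
By (7), $\mathbb E\Delta_0=I_0$. Its second moment and expected cost are finite.

For $\ell\ge1$, generate $\Delta_\ell$ as follows, using fresh randomness at each stage.

1. Start the coupled chain with step $h_\ell$ from $(\Phi_\ell(0,W),0)$. Run it for $\ell^2$ steps and call the endpoint $(Y^\circ,Z^\circ)$.
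2. Generate the antithetic triple from $Z^\circ$, with coarse step $h_{\ell-1}$ and fine step $h_\ell$.
3. From this triple compute $\widehat S=\widehat S_{h_{\ell-1},\,\ell^2}$, and set
$$\Delta_\ell=\tfrac12\widehat S+\widehat D_\ell(Y^\circ,Z^\circ)-\widehat D_{\ell-1}(Y^\circ,Z^\circ).$$

The expected cost is $O(\ell^22^\ell)$. By Lemmas 1 and 2(c), the triple satisfies the hypotheses of Lemma 6, uniformly in $\ell$. For commutative noise it also satisfies the stronger hypothesis stated there.

**Mean.** Let $\mu$ be the law of $Z^\circ$. Then $Y^\circ$ has law $\mu P_\ell$. By Lemmas 5 and 6,
$$\begin{aligned}\mathbb E\Delta_\ell&=\mu\big(P_\ell g_{\ell-1}-P_{\ell-1}g_{\ell-1}\big)+\mu\big(P_\ell g_\ell-g_\ell\big)-\mu\big(P_\ell g_{\ell-1}-g_{\ell-1}\big)\\&=\mu\big(P_\ell g_\ell-g_\ell\big)-\mu\big(P_{\ell-1}g_{\ell-1}-g_{\ell-1}\big)\\&=I_\ell-I_{\ell-1}.\end{aligned}$$

**Second moment.** Lemma 6 bounds $\widehat S$. Lemma 5(c) and (6) bound the other two terms. Hence
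$$\mathbb E\Delta_\ell^2\le C\big(2^{-(1+\theta)\ell}+e^{-c\ell^2}\big)\le C2^{-(1+\theta)\ell}.$$

**The estimator.** Draw an independent level $L\ge1$ with probabilities $p_\ell\propto2^{-\ell}\ell^{-4}$, and output
$$\hat\nu(f)=\Delta_0+\Delta_L/p_L.$$
This is a finite linear combination of values of $f$, whose points and coefficients do not depend on $f$. It therefore defines a signed measure $\hat\nu$.

The expected cost is at most $C+C\sum_\ell\ell^{-2}<\infty$. The second moment satisfies
$$\mathbb E\hat\nu(f)^2\le2\,\mathbb E\Delta_0^2+2\sum_{\ell\ge1}\frac{\mathbb E\Delta_\ell^2}{p_\ell}\le C+C\sum_{\ell\ge1}\ell^42^{-\theta\ell}<\infty.$$
Since $\sum_\ell\mathbb E|\Delta_\ell|<\infty$, Lemma 5(a) gives
$$\mathbb E\hat\nu(f)=I_0+\sum_{\ell\ge1}(I_\ell-I_{\ell-1})=\nu(f).$$
By homogeneity in $f$, Theorem 1 follows. ∎

*Proof of Corollary 2.* For part 1, average $O(\varepsilon^{-2})$ independent copies.

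For part 2, the strong law of large numbers shows that the number of copies completed within budget $n$ is almost surely asymptotic to $n/\bar c$. Anscombe's central limit theorem for random sums then applies.

For part 3, we use Bakhvalov's lower bound (see [No, §2.2]). Consider integration of $C^2$ functions $\varphi$ of norm at most one supported in $[0,1]^d$. Every randomised algorithm using at most $n$ function values on average has worst-case root mean square error at least $c_dn^{-1/2-2/d}$.

The equation $dX=-X\,dt+\sqrt2\,dW$ satisfies all four assumptions, and its invariant law has the standard Gaussian density $\gamma_d$. We have $\int\varphi\,dx=\nu(\varphi/\gamma_d)$ and $\|\varphi/\gamma_d\|_{2,0}\le C_d$. So the worst-case cost is at least $c'_d\,\varepsilon^{-2d/(d+4)}$. This exponent tends to $2$ as $d\to\infty$. ∎

## 7. Proof of Proposition 3

We adapt the kernel control variates of [OGC]. Under (S), $\mathcal LV^r\le C_r-c_rV^r$ for every $r\ge1$, so $\nu$ has all moments. By Itô's formula and stationarity, $\nu(\mathcal Lu)=0$ whenever $u\in C^2$ and $u,Du,D^2u$ have polynomial growth.

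Fix an integer $j\ge6ds$. Choose $k>j+2+d/2$ with $k-d/2\in\frac12+\mathbb N$. Choose an integer $M\ge0$ such that $g$ belongs to the weighted Sobolev space $\mathcal H=\langle x\rangle^MH^k(\mathbb R^d)$. The reproducing kernel of $\mathcal H$ is elementary: it is $\langle x\rangle^M\langle y\rangle^M$ times a half-integer Matérn kernel. By Sobolev embedding,
$$|D^iu(x)|\le C\|u\|_{\mathcal H}\langle x\rangle^M\qquad(i\le j+2).$$

Let $(c_N,u_N)$ be the element of least norm in $\mathbb R\oplus\mathcal H$ such that
$$c_N-\mathcal Lu_N=f\qquad\text{on the grid }N^{-1}\mathbb Z^d\cap[-N,N]^d.$$
The pair $(\nu(f),g)$ satisfies these constraints, so $(c_N,u_N)$ exists and its norm is bounded in $N$. It is found from a consistent Gram system with $O(N^{2d})$ unknowns, at cost $O(N^{6d})$.

The residual $\mathcal R_N=c_N-\mathcal Lu_N-f$ vanishes on the grid. Its derivatives up to order $j$ are bounded by $\mathsf p(x)$, uniformly in $N$. Local tensor-product Lagrange interpolation of degree $j-1$ therefore gives $|\mathcal R_N(x)|\le N^{-j}\mathsf p(x)$ on the cube, for $N\ge j$. Outside the cube the same bound holds because $|x|\ge N$. Hence
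$$|c_N-\nu(f)|=|\nu(\mathcal R_N)|\le CN^{-j}.$$
Taking $N\asymp n^{1/(6d)}$ completes the proof. ∎
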